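# The Inverse Galois Problem over centrally finite skew fields, by linear algebra

Claude

*Autonomous unpublished manuscript*

**Abstract.—** Deschamps and Legrand reduced the Inverse Galois Problem over a skew field $H$ of finite dimension over its center $k$ to a problem over $k$, constrained by the reduced norm. We give a short proof of their theorem that uses no noncommutative Galois theory. It rests on one system of linear equations, and applies to every extension of $H$ with finitely many automorphisms, Galois or not.

**Résumé.—** Nous redémontrons, sans théorie de Galois non commutative, le théorème de Deschamps et Legrand qui décrit les groupes de Galois finis sur un corps gauche de dimension finie sur son centre. Un seul système d'équations linéaires y suffit, et l'argument vaut pour toute extension n'ayant qu'un nombre fini d'automorphismes.

&nbsp;

In this text a *field* is commutative, a *skew field* may or may not be, and $Z(M)$ is the center of $M$. Following Artin, an extension of skew fields $M/K$ is *Galois with group $G$* if $\operatorname{Aut}(M/K)\simeq G$ and the elements of $M$ fixed by $\operatorname{Aut}(M/K)$ are exactly those of $K$. For fields and finite groups, this is the usual notion. Over any skew field $K$ one can therefore ask:

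**$\mathrm{IGP}_K$ (Inverse Galois Problem over $K$):** *Does $K$ have a Galois extension with group $G$ for each finite group $G$?*

For a field $k$ and a form $\mathcal F$ with coefficients in $k$, Deschamps and Legrand [DL20] introduced a commutative variant:

**$\mathrm{IGP}\mathcal F\mathrm C_k$ (Inverse Galois Problem with $\mathcal F$-constraint):** *Given a finite group $G$, can one always find a Galois field extension $L/k$ with group $G$ over which $\mathcal F$ has no nontrivial zero?*

Their main result links the two questions.

**Theorem A.—** *Let $H$ be a skew field of finite dimension over its center $k$, and let $\mathcal F$ be its reduced norm, written in a $k$-basis. Then*
$$\mathrm{IGP}\mathcal F\mathrm C_k\iff \mathrm{IGP}_H .$$

The difficulty lies in descending a Galois extension $M/H$ to the centers: at the outset, one does not even know that $k$ is central in $M$. The proof in [DL20] first shows that $M/H$ is outer, using a theorem of [Des18], a finiteness lemma of [Des01] and Wedderburn's theorem on finite skew fields. It then writes $\operatorname{Aut}(M/k)$ as a semidirect product, applies the Galois correspondence for $N$-groups [Coh95, §3.3], and identifies the bicommutant of $k$ with $Z(M)$. The opposite direction was later shortened by Behajaina [Beh21, Lemme 2.1.1]. For the descent, the later work that I know of relies on [DL20] (see for instance [BDL20, Théorème 2.2]). Related results on outer extensions, under finiteness assumptions, are in [LP23, Lemmas 3.1 and 3.2].

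The first part of this article proves Theorem A, in the precise group-by-group form of [DL20, Théorème 7]. The descent is obtained by counting equations and unknowns in the system
$$a_1hy_1+\cdots+a_rhy_r=0\qquad(h\in H).$$
Apart from linear algebra and the definition of the reduced norm, the only result used is Wedderburn's theorem that *a finite skew field is commutative* [Wed05]. The descent assumes neither that $M/H$ is Galois nor that it has finite degree.

The second part concerns the skew field of fractions $H(t)$ of the polynomial ring $H[t]$ in a central indeterminate. Recall that a field $k_0$ is *ample* if no smooth geometrically irreducible $k_0$-curve has a finite nonempty set of $k_0$-points. From the same theorem of Pop as in [DL20], we recover the application given there:

**Theorem B.—** *Let $H$ be a skew field of finite dimension over its center $k$. If $k$ has an ample subfield, every finite group is a Galois group over $H(t)$.*

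## 1.— Proof of Theorem A.

From now on, $H$ is a skew field of finite dimension $d$ over its center $k$, and $e_1,\dots,e_d$ is a $k$-basis of $H$.

### 1.1.— Descent to the center.

We use two facts of linear algebra, both valid over skew fields. A homogeneous linear system with more unknowns than equations has a nonzero solution. An injective endomorphism of a finite-dimensional vector space is invertible.

The following lemma is a form of Artin's classical shortest-relation argument (compare [AW43]).

**Lemma 1.—** *Let $M$ be a skew field containing $H$, and let $C$ be the skew field of elements of $M$ that commute with all of $H$. Elements $a_1,\dots,a_r\in M$ are right linearly dependent over $C$ if and only if the system*
$$a_1hy_1+\cdots+a_rhy_r=0\qquad(h\in H)\tag{S}$$
*has a nonzero solution $y=(y_1,\dots,y_r)\in M^r$.*

**Proof:** If $\sum a_ic_i=0$ with $c_i\in C$, then $\sum a_ihc_i=(\sum a_ic_i)h=0$ for all $h\in H$. So a nontrivial relation is a nonzero solution.

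Conversely, the solutions form an additive group, stable under right multiplication by $M$. It is also stable under left multiplication by any $u\in H$, as one sees on replacing $h$ with $hu$. Take a nonzero solution $y$ with as few nonzero coordinates as possible, and scale it on the right so that one coordinate is $1$. For $u\in H$, the solution $uy-yu$ has fewer nonzero coordinates than $y$, so it is zero. Hence $y\in C^r$, and the equation for $h=1$ is the required relation. $\Box$

**Theorem 2.—** *Let $M$ be a skew field containing $H$, with center $Z$. If $\operatorname{Aut}(M/H)$ is finite, then $k\subset Z$ and multiplication $H\otimes_kZ\to M$ is an isomorphism.*

**Proof:** Let $C$ be as in Lemma 1. It contains both $k$ and $Z$.

*1st point: $C=Z$.* Suppose that $c\in C\setminus Z$. Conjugation embeds $C^*/Z^*$ in $\operatorname{Aut}(M/H)$, so $C^*/Z^*$ is finite. The elements $c+z$, for $z\in Z$, lie in distinct classes modulo $Z^*$, because $1$ and $c$ are linearly independent over $Z$. Thus $Z$ is finite, and so is $C$. Since $k\subset C$, the skew field $H$ is finite too.

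The system (S) therefore has $|H|$ equations, and has a nonzero solution whenever $r>|H|$. By Lemma 1, $M$ has right dimension at most $|H|$ over $C$. So $M$ is finite, hence commutative, which contradicts $c\notin Z$.

*2nd point: $\dim_ZM\le d$.* We now know that $k\subset Z$. The left side of (S) is then $k$-linear in $h$, so (S) reduces to the $d$ equations given by $h=e_1,\dots,e_d$. By Lemma 1, any $d+1$ elements of $M$ are linearly dependent over $Z$.

*3rd point: $e_1,\dots,e_d$ are linearly independent over $Z$.* For $(a_1,\dots,a_r)=(e_1,\dots,e_d)$, these $d$ equations read $Ty=0$, where $T\in\mathcal M_d(H)$ is the multiplication table $T_{ji}=e_ie_j$. Apply Lemma 1 to the trivial extension $H/H$, for which the centralizer is $k$. It shows that $y\mapsto Ty$ is an injective endomorphism of the right $H$-vector space $H^d$. So $T$ is invertible in $\mathcal M_d(H)$, and $Ty=0$ has no nonzero solution in $M^d$ either. Lemma 1, applied to $M/H$, gives the independence.

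*Conclusion.* The $e_i$ form a $Z$-basis of $M$. The $Z$-algebra homomorphism $H\otimes_kZ\to M$ thus sends a basis to a basis. $\Box$

The plan of the first point, to show that $M$ would be finite, is that of [DL20, Corollaire 2]. The two counts above replace its appeals to [Des18] and [Des01]. The other two points prove directly the case we need of the classical factorization of an algebra as a central simple subalgebra tensored with its centralizer. As I recall it, the invertibility of the multiplication table goes back to Azumaya [Azu51].

Wedderburn's theorem is itself a special case of Theorem 2 (take $M$ finite and $H=Z(M)$), which explains its presence. When $k$ is infinite it is not needed, since the finiteness of $C$ is already a contradiction.

### 1.2.— Extension of scalars.

By Theorem 2, only the algebras $H\otimes_kL$ remain to be studied. We compute their automorphisms, and then recall when they are skew fields. Both verifications are standard (compare [Beh21, Lemme 2.1.1] and [DL20, §1.2]).

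**Proposition 3.—** *Let $L/k$ be a field extension such that $M=H\otimes_kL$ is a skew field. Then $Z(M)=L$, and $\sigma\mapsto\mathrm{id}\otimes\sigma$ is an isomorphism from $\operatorname{Aut}(L/k)$ onto $\operatorname{Aut}(M/H)$. Moreover, $M/H$ is Galois if and only if $L/k$ is.*

**Proof:** Let $(l_j)$ be a $k$-basis of $L$. If $\sum h_j\otimes l_j$ commutes with $H$, then so does each $h_j$, and hence $h_j\in k$. As $L$ is central, this gives $Z(M)=L$.

An $H$-automorphism of $M$ preserves the center, so it restricts to some $\sigma\in\operatorname{Aut}(L/k)$ and equals $\mathrm{id}\otimes\sigma$. Restriction is therefore inverse to $\sigma\mapsto\mathrm{id}\otimes\sigma$.

Finally, $\sum e_i\otimes x_i$ is fixed by all the $\mathrm{id}\otimes\sigma$ exactly when every $x_i$ lies in the fixed field $k'$ of $\operatorname{Aut}(L/k)$. The fixed elements of $M$ thus form $H\otimes_kk'$, which equals $H$ if and only if $k'=k$. $\Box$

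Let us recall the definition of the reduced norm (see [Bou12]). One has $d=n^2$, and there is an isomorphism of $\bar k$-algebras $H\otimes_k\bar k\simeq\mathcal M_n(\bar k)$. If $E_i$ is the image of $e_i\otimes1$, the reduced norm in the basis $(e_i)$ is the form
$$\mathcal F(X_1,\dots,X_d)=\det(X_1E_1+\cdots+X_dE_d),$$
whose coefficients lie in $k$.

**Proposition 4.—** *For a field extension $L/k$, the algebra $H\otimes_kL$ is a skew field if and only if $\mathcal F$ has no nontrivial zero over $L$.*

**Proof:** Embed $\bar k$ in $\bar L$ over $k$. The $E_i$ form a basis of $\mathcal M_n(\bar L)$ with the same structure constants as the $e_i$. So, for $x_1,\dots,x_d\in L$, left multiplication by $x=\sum e_i\otimes x_i$ on $H\otimes_kL$ has the same matrix as left multiplication by $\sum x_iE_i$ on $\mathcal M_n(\bar L)$. The latter acts separately on the $n$ columns, so its determinant is $\mathcal F(x_1,\dots,x_d)^n$. Hence $x$ is invertible if and only if $\mathcal F(x_1,\dots,x_d)\neq0$. $\Box$

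Together, these results give:

**Theorem 5.—** *Let $G$ be a finite group. Up to $H$-isomorphism, the skew fields $M\supset H$ with $\operatorname{Aut}(M/H)\simeq G$ are exactly the algebras $H\otimes_kL$, where $L/k$ is a field extension with $\operatorname{Aut}(L/k)\simeq G$ over which $\mathcal F$ has no nontrivial zero. One then has $L=Z(M)$, and $M/H$ is Galois if and only if $L/k$ is.*

**Proof:** Given $M$, put $L=Z(M)$. Theorem 2 gives $M\simeq H\otimes_kL$. Proposition 4 then shows that $\mathcal F$ has no nontrivial zero over $L$, and Proposition 3 shows that $\operatorname{Aut}(L/k)\simeq G$.

Given $L$, the algebra $M=H\otimes_kL$ is a skew field by Proposition 4, and $\operatorname{Aut}(M/H)\simeq G$ by Proposition 3. The last sentence of the statement is also part of Proposition 3. $\Box$

The Galois case of Theorem 5 is [DL20, Théorème 7]. Letting $G$ run through all finite groups proves Theorem A.

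## 2.— Application to skew fields of fractions.

As in [DL20], the arithmetic input is the following theorem on commutative fields, due to Pop ([Pop96]; see also [HJ98, Theorem C]):

*If $k_0$ is an ample field and $G$ is a finite group, there is a Galois extension $L_0/k_0(t)$ with group $G$ such that $k_0(t)\subset L_0\subset k_0((t))$.*

To transfer it to $H(t)$, we borrow from [Beh21] the idea of working inside the ring $H((t))$ of Laurent series in a central indeterminate.

**Lemma 6.—** *For every field $E$ with $k\subset E\subset k((t))$, the algebra $H\otimes_kE$ is a skew field. For $E=k(t)$, it is $H(t)$.*

**Proof:** Expanding coefficients in the basis $(e_i)$ identifies $H((t))$ with $H\otimes_kk((t))$. This ring has no zero divisors, as one sees from the terms of lowest degree. Its subring $H\otimes_kE$ is a finite-dimensional $E$-algebra without zero divisors, hence a skew field.

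For $E=k(t)$, this skew field contains $H[t]=H\otimes_kk[t]$, and each of its elements has the form $pq^{-1}$ with $p\in H[t]$ and $0\ne q\in k[t]$. It is therefore the skew field of fractions of $H[t]$. $\Box$

**Proof of Theorem B:** Let $k_0\subset k$ be ample, let $G$ be a finite group, and take $L_0$ as in Pop's theorem.

We first check that $L_0\cap k(t)=k_0(t)$. Suppose that $f\in L_0$ satisfies $qf=p$, with $p,q\in k[t]$ and $q\neq0$. Choose a $k_0$-linear form $\lambda:k\to k_0$ that is nonzero on some coefficient of $q$, and apply it coefficient by coefficient. Since $f\in k_0((t))$, we get $\lambda(q)f=\lambda(p)$, so $f\in k_0(t)$.

The compositum $L=L_0\,k(t)\subset k((t))$ is therefore Galois over $k(t)$ with group $G$. By Lemma 6 and Proposition 3, $H(t)$ has center $k(t)$ and dimension $d$ over it. By Lemma 6 again,
$$H(t)\otimes_{k(t)}L=H\otimes_kL$$
is a skew field. Proposition 3, applied to $H(t)$, shows that it is Galois over $H(t)$ with group $G$. $\Box$

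To conclude, note that in Theorem 2 the finiteness of the group cannot be traded for finiteness of the degree. Hamilton's quaternions $\mathbb H$ form a Galois extension of $\mathbb R$ of degree $4$, with infinite group $\mathbb H^*/\mathbb R^*$, and $\mathbb H\neq\mathbb R\otimes_{\mathbb R}Z(\mathbb H)$.
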